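# Higgs Vacua over Arbitrary Flat Connections

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Abelian Higgs model on a closed manifold is studied with the flat part of the connection held fixed and all other variations left free. In the limit where the manifold is large compared with the Compton wavelength, the ground state energy is determined for every flat connection, in any dimension and at any Higgs coupling. It is the minimum of a Plateau problem for vortices, weighted by the planar vortex energies and coupled to the background through the Abel–Jacobi map. When this problem strictly favours one configuration without vortices, the ground state at large finite size is unique and has no zeros. The contributions of the background to both masses are computed, and the gap is always lowered. Each vacuum without vortices solves a topologically massive $BF$ model with prescribed flux.

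## Introduction

The masses produced by the Higgs mechanism are read from an expansion about a minimum of the energy. In an Abelian theory the absolute minimum is pure gauge, even when space admits flat connections with non-trivial holonomy. Such connections do occur in the topologically massive theories [1]. It is therefore natural to ask what becomes of the Higgs vacuum when one of them is prescribed.

De Castro and Restuccia [2] approached this question by restricting the variations about a flat background $\hat A$. They found an unchanged vector mass, an increased Higgs mass and, after integration over $\hat A$, a duality with the models of [1]. Among their restrictions is $d(\eta\hat A)=0$ for the Higgs fluctuation $\eta$. This amounts to infinitely many constraints, since it freezes $\eta$ along the leaves of $\ker\hat A$. Their scalar field also has no zeros. That excludes flat connections on non-trivial bundles and leaves open whether vortices lower the energy.

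Much has since been learned about vortices. At the self-dual coupling, Pigati and Stern [3] showed that critical points concentrate on generalized minimal submanifolds. Parise, Pigati and Stern [4] proved that the self-dual energy $\Gamma$-converges to $2\pi$ times the codimension two area, and Li and Orriols [5] have studied the next order. Canevari, Dipasquale and Orlandi [6] treated a different regime, in which the vortex tension diverges logarithmically. For ungauged fields, harmonic forms are known to contribute to the energy alongside the vortices [7]. To our knowledge, the variational limit has not been obtained at a fixed coupling other than the self-dual one, nor with prescribed holonomy.

We start from the standard energy and impose only $b_1$ linear constraints, where $b_1$ is the first Betti number. We determine the limiting ground state energy over every background, extending the theorem of [4] to all couplings and to fixed holonomy. We then construct the vacua without vortices, give the criterion for them to be ground states, and compute their masses. Finally we pass to the dual formulation. The analysis is classical throughout.

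## Higgs Mechanism at Fixed Holonomy

Let space be a closed, connected, oriented Riemannian manifold $M$ of dimension $n\ge2$. Let $L$ be a Hermitian line bundle over it, with connection $D=d+iA$ and curvature $F$. The static energy is

$$E_\epsilon(A,\phi)=\int_M e,\qquad e=|D\phi|^2+\epsilon^2|F|^2+\frac{\lambda}{4\epsilon^2}(1-|\phi|^2)^2 . \tag{1}$$

The usual vector and Higgs masses are $1/\epsilon$ and $\sqrt\lambda/\epsilon$. We fix any $\lambda>0$; the self-dual value is $\lambda=1$. Up to an overall factor, letting $\epsilon\to0$ is the same as dilating $M$ at fixed couplings.

We write $\|\cdot\|$ and $\langle\,,\rangle$ for the $L^2$ norm and product, $\Delta=dd^*+d^*d$, and $G$ for the Green operator. The projection on harmonic 1-forms is $\Pi$, and $\Lambda$ is the lattice of those with periods in $2\pi\mathbb Z$. Constants $C$ are independent of $\epsilon$.

Unrestricted variations give nothing new when $\phi$ has no zeros. In the unitary gauge $(A,\phi)=(w,\rho)$, $\rho>0$, the field equation $\epsilon^2d^*dw+\rho^2w=0$, paired with $w$, gives $w=0$.

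To prescribe the background, write $A=\hat A+a$, where $\hat A$ has harmonic curvature $\hat F$ and $\Pi a=0$. This determines $\hat A$ up to gauge. If $L$ admits a flat connection then $\hat F=0$, and these backgrounds run through all of $\mathrm{Hom}(\pi_1M,U(1))$ as $L$ varies. We allow $\hat F\neq0$ as well. The ground state energy over $\hat A$ is

$$V_\epsilon(\hat A)=\inf\{E_\epsilon(\hat A+a,\phi):\ \Pi a=0\}, \tag{2}$$

taken over Lipschitz fields. Truncating $|\phi|$ at 1 lowers the energy, so after mollification we may use smooth fields with $|\phi|\le1$.

We shall work with the quantities

$$j=\mathrm{Im}(\bar\phi D\phi),\qquad \omega=j-a,\qquad \psi=\frac{\phi}{\max(|\phi|,\frac12)},$$

$$\Omega=d\omega-\hat F=\mathrm{Im}(\overline{D\phi}\wedge D\phi)-(1-|\phi|^2)F .$$

With $\hat D=d+i\hat A$, they satisfy

$$|\Omega|\le\max(1,\lambda^{-1/2})\,e,\qquad |\hat D\psi-i\omega\psi|\le C\epsilon\, e . \tag{3}$$

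The first bound is Bogomolny's. For the second, note that $\hat D\psi-i\omega\psi=D\psi-ij\psi$. This equals $i(|\phi|^{-2}-1)j\psi$ where $|\phi|>\frac12$, and is at most $3|D\phi|$ in modulus elsewhere. In both cases it is bounded by $C\,|1-|\phi|^2|\,|D\phi|\le C\epsilon e$.

The gauge transformations $a\to a+df$ preserve the constraint and allow us to set $d^*\omega=0$. Then

$$\omega=\Pi j+d^*G\Omega . \tag{4}$$

The kernel of $d^*G$ is $O(\mathrm{dist}^{1-n})$, and this operator maps finite measures compactly into $L^p$ for $1<p<n/(n-1)$. We fix such a $p$.

The limit of (2) involves the tension of a vortex of degree $q$. Let $\sigma(q)$ be the infimum of $E_1$ over smooth pairs on $\mathbb R^2$ that equal $(-q\,d\vartheta,e^{iq\vartheta})$ outside some disc, $\vartheta$ being the polar angle. This function is even. It is subadditive, as one sees by superposing distant configurations. Since $\int\Omega=2\pi q$, (3) gives

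$$2\pi\min(1,\sqrt\lambda)\,|q|\le\sigma(q)\le\sigma(1)|q| . \tag{5}$$

At $\lambda=1$ one has $\sigma(q)=2\pi|q|$ [8]. For an integral $(n-2)$-current $\Gamma$ with multiplicity $q(x)$ we put

$$\mathbf M_\sigma(\Gamma)=\int\sigma(q(x))\,d\mathcal H^{n-2},$$

and we denote the ordinary mass by $\mathbf M$. Currents are regarded as forms with measure coefficients, with signs chosen so that $\partial=d$.

The limiting fields are sections $\psi\in W^{1,1}$ with $|\psi|=1$ for which the exterior derivative of $\omega_\psi=\mathrm{Im}(\bar\psi\hat D\psi)$ is a finite measure. Normalizing a smooth section transverse to zero gives an example. For any such section, $\Gamma=(d\omega_\psi-\hat F)/2\pi$ is an integral $(n-2)$-cycle [9]. Let $\mathcal S(\hat A)$ be the set of the resulting pairs $(\Gamma,h)$, where $h=\Pi\omega_\psi$. Removing the exact part of $\omega_\psi$ by a change of phase, we can realize each pair with

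$$\omega_\psi=h+2\pi d^*G\Gamma . \tag{6}$$

Any one pair determines all the others:

$$\mathcal S(\hat A)=\{(\Gamma+\partial S,\ h+2\pi\Pi S):\ S\text{ an integral }(n-1)\text{-current}\}. \tag{7}$$

Indeed, write $2\pi S=df+2\pi\Pi S+2\pi d^*G\,\partial S$. The function $f$ has bounded variation, no Cantor part, and jumps in $2\pi\mathbb Z$. Hence $e^{-if}\psi$ is in $W^{1,1}$ and has the data displayed in (7). Conversely, the ratio $g$ of two sections has a lifting $g=e^{-if}$ of bounded variation [10]. Then $df=-\mathrm{Im}(\bar g\,dg)+2\pi S$ with $S$ integer rectifiable, and applying $d$ and $\Pi$ gives (7).

We can now state the main result.

**Result I.** *For every $n\ge2$ and $\lambda>0$, uniformly in the background,*

$$\lim_{\epsilon\to0}V_\epsilon(\hat A)=V(\hat A):=\min_{(\Gamma,h)\in\mathcal S(\hat A)}\big\{\mathbf M_\sigma(\Gamma)+\|h\|^2\big\}. \tag{8}$$

*On the trivial bundle, with the background represented by a harmonic form $\theta$,*

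$$V(\theta)=\min_S\big\{\mathbf M_\sigma(\partial S)+\|\theta+2\pi\Pi S\|^2\big\}. \tag{9}$$

Formula (9) follows from (7) and (8) by starting from $\psi=1$. The class of $2\pi\Pi S$ modulo $\Lambda$ is the Abel–Jacobi image of $\partial S$. Vortices thus screen the holonomy at the price of their tension.

On a two-torus with any metric, (9) can be solved completely:

$$V(\theta)=\min\{\mathrm{dist}(\theta,\Lambda)^2,\ 2\sigma_*\},\qquad \sigma_*=\min_{q\ne0}\sigma(q). \tag{10}$$

Cycles $S$ give the first entry, and a non-zero boundary costs at least $2\sigma_*$. By conformal invariance we may take the metric flat. A straight segment with the optimal multiplicity then cancels any $\theta$, which proves (10).

For example, on the square torus at $\lambda=1$, with holonomy angles $|\theta_i|\le\pi$, we get $V=\min\{\theta_1^2+\theta_2^2,4\pi\}$. A vortex pair appears on crossing the circle $\theta_1^2+\theta_2^2=4\pi$.

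## Derivation of the Ground State Energy

We prove matching lower and upper bounds. The passage through unit sections and polyhedral cycles follows [4]. There, the sharp lower bound comes directly from the first inequality in (3). For $\lambda\ne1$ it requires a different argument.

### Lower bound

Take a sequence $\epsilon\to0$ and fields of bounded energy with $\Pi a=0$ and $|\phi|\le1$, which we may assume smooth. We shall show that, along a subsequence, $\Omega\rightharpoonup2\pi\Gamma$ and $j\rightharpoonup j_0$ in $L^2$, with

$$(\Gamma,\Pi j_0)\in\mathcal S(\hat A),\qquad \liminf E_\epsilon\ge\mathbf M_\sigma(\Gamma)+\|j_0\|^2 . \tag{11}$$

Since $|j|^2\le e$, we may assume that $j\rightharpoonup j_0$, and that $e\,d\mathrm{vol}$ converges to a measure $\mu\ge|j_0|^2d\mathrm{vol}$. By (3) and (4), a subsequence of $\omega$ converges in $L^p$ to some $\omega_0$, and $\psi$ is bounded in $W^{1,1}$. So we may assume that $\psi\to\psi_0$ almost everywhere.

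The potential forces $|\psi_0|=1$, and (3) gives $\hat D\psi_0=i\omega_0\psi_0$. Moreover $d\omega_0-\hat F=\lim\Omega$ is a finite measure and $\Pi\omega_0=\Pi j_0$. This proves the first part of (11). Since $\Gamma$ is carried by a set of zero volume, it remains to show that the density of $\mu$ along $\Gamma$ is at least $\sigma(q)$.

We first need a planar estimate. Consider a smooth pair on a Euclidean disc $B$ of radius $r\ge\epsilon$, and put $\tau=\epsilon\oint_{\partial B}e$. We claim that if $\tau$ is below a constant depending only on $\lambda$, then $\phi$ has a winding number $k$ on $\partial B$ and

$$\Big|\int_B\Omega-2\pi k\Big|\le C\tau,\qquad \int_Be\ge\sigma(k)-C\tau . \tag{12}$$

On the circle, $\rho=|\phi|$ satisfies

$$\sup(1-\rho)^2\le\frac1{2\pi r}\oint(1-\rho)^2+2\oint|1-\rho||d\rho|\le C\tau .$$

So $\phi=\rho e^{i\alpha}$ there, with $\frac12\le\rho\le2$. Let $w$ be the tangential part of $d\alpha+A$. Stokes' theorem gives $\int_B\Omega=2\pi k-\oint(1-\rho^2)w$, and the first estimate follows.

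For the second, extend $\rho,\alpha,w$ by radial projection. Outside $B$ set

$$\phi=\big(1-\ell(1-\rho)\big)e^{i\alpha},\qquad A=\ell w-d\alpha,\qquad \ell=\big(1-(|x|-r)/\epsilon\big)_+ .$$

The added energy lies in an annulus of width $\epsilon$ and is at most $C\tau$. Both $\phi$ and the tangential part of $A$ are continuous, so mollification changes the energy arbitrarily little. After a gauge transformation and a rescaling, the pair competes in the definition of $\sigma(k)$. This proves (12).

We now use the blow-up method [11]. At $\mathcal H^{n-2}$-almost every point of $\Gamma$, the dilations of $\Gamma$ converge to a plane of multiplicity $q$, and $\mu$ has a finite $(n-2)$-dimensional density $\Theta$. A diagonal choice of dilations produces fields on the unit ball of $\mathbb R^2_x\times\mathbb R^{n-2}_y$ whose rescaled $\epsilon$ still tends to zero. Their metrics tend to the Euclidean one, $\Omega\rightharpoonup2\pi q\,\delta(x)\,dx^1\wedge dx^2$, and their energy is at most $\Theta\,|B_1^{n-2}|+o(1)$.

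Fix $0<s<1$. For $s/2<r<s$ and $|y|<\sqrt{1-s^2}$ define

$$N(r,y)=\int_{B_r\times\{y\}}\Omega .$$

Since $d\Omega=0$, we have $|\nabla N|\le C\oint_{\partial B_r\times\{y\}}|\Omega|$. Thus $N$ is bounded in $W^{1,1}$. It tends to $2\pi q$ as a distribution, and therefore in $L^1$. Also $\tau(r,y)\to0$ in $L^1$. Along a subsequence both limits hold almost everywhere.

For almost every $y$ we can then choose $r$ so that (12) eventually applies with $k=q$. Restriction to a disc does not increase the energy density, so Fatou's lemma gives $\Theta\ge(1-s^2)^{(n-2)/2}\sigma(q)$. Letting $s\to0$ proves (11). For $n=2$ the variable $y$ is simply absent.

### Upper bound

Let $(\Gamma,h)\in\mathcal S(\hat A)$ and $\delta>0$. We first find a cycle $P$, made of simplices of a smooth triangulation, such that

$$P=\Gamma+\partial S,\qquad \mathbf M(S)\le C\delta,\qquad \mathbf M_\sigma(P)\le\mathbf M_\sigma(\Gamma)+C\delta, \tag{13}$$

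with $C$ independent of $\delta$. For $n=2$ we take $P=\Gamma$. For $n\geq3$ we adapt the Euclidean argument described in [12], using two results of [13].

- By [13, 4.2.19], a rectifiable current compactly supported in an open set becomes arbitrarily close in mass to a polyhedral chain in that set, after a $C^1$ diffeomorphism. The diffeomorphism is the identity outside the set, has arbitrarily small displacement, and has Lipschitz constant arbitrarily close to 1.
- By [13, 4.2.9], an integral current $T$ with polyhedral boundary equals $T'+\partial S'$, with $T'$ polyhedral and $\mathbf M(T')+\mathbf M(S')\le C\,\mathbf M(T)$. The supports can be kept arbitrarily near that of $T$.

Use a smooth triangulation to identify $M$ with a complex in some $\mathbb R^N$. Choose it in general position, so that its $(n-1)$-skeleton carries no mass of $\Gamma$. All but $\delta$ of the mass then lies in compact subsets of finitely many disjoint balls inside the $n$-simplices, on each of which the metric is constant up to a factor $1+\delta$.

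The first result, applied in these balls, gives a diffeomorphism $g$ and a polyhedral chain $P_0$ such that $T=g_\#\Gamma-P_0$ has mass at most $C\delta$. By subadditivity and (5), $\mathbf M_\sigma(P_0)\le\mathbf M_\sigma(\Gamma)+C\delta$. Since $\partial T=-\partial P_0$, the second result applies to $T$. We bring $T'$ and $S'$ back to $M$ by a fixed piecewise linear neighbourhood retraction, and set $P=P_0+T'$. The homotopy from the identity to $g$ fills $g_\#\Gamma-\Gamma$ with mass at most $C\delta$. After a subdivision this gives (13).

By (7) and (13), it is enough to treat $\Gamma=P=\sum q_i\Sigma_i$, where the $\Sigma_i$ are smooth simplices. Take $\psi$ as in (6), and let $r$ be the distance to $P$. The section is smooth off $P$. Since $P$ has mass $O(t^{n-2})$ in balls of radius $t$, the kernel bound gives $|\omega_\psi|\le C/r$.

For each $i$ fix a planar pair of degree $q_i$, with $|\phi|\le1$ and energy at most $\sigma(q_i)+\delta$, which has the standard form outside a disc of radius $R\ge1$. Next choose a cutoff $0\le\zeta_i\le1$, compactly supported in the interior of $\Sigma_i$ and equal to 1 on an open set $Y_i$.

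Near $\Sigma_i$ we use normal coordinates $(x,y)$, with $y\in\Sigma_i$, and a smooth unit frame of $L$. In a thin tube containing the support of $\zeta_i$ we have $\psi=e^{i(q_i\vartheta+f_i)}$. Here $f_i$ is single valued and $|df_i|\le C/r$, so $f_i=O(|\log r|)$. Subtracting a cut-off copy of $f_i$ from the phase, we arrange that $\psi=e^{iq_i\vartheta}$ near that support. This preserves $(P,h)$. For small $r$ it also preserves the bound $|\omega_\psi|\le C/r$, with a constant independent of the cutoffs.

Let $\chi=\chi(r/\epsilon)$ increase from 0 at $r\le\epsilon/2$ to 1 at $r\ge\epsilon$. The pair

$$\phi^0=\chi\psi,\qquad A^0=\hat A-\chi\,\omega_\psi$$

has curvature $(1-\chi)\hat F-d\chi\wedge\omega_\psi$. Its energy density is at most $C/\epsilon^2$ and vanishes for $r\ge\epsilon$.

Let $(A^i,\phi^i)$ be the chosen planar pair in the variable $x/\epsilon$. Near the support of $\zeta_i$ it agrees with $(A^0,\phi^0)$ for $|x|\ge R\epsilon$. In each tube we may therefore use

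$$(A,\phi)=\zeta_i(y)\,(A^i,\phi^i)+(1-\zeta_i(y))\,(A^0,\phi^0).$$

The energy over $Y_i$ is at most $(\sigma(q_i)+\delta)\mathcal H^{n-2}(Y_i)+o(1)$. The remaining energy lies within distance $R\epsilon$ of $Z=\mathrm{spt}P\setminus\bigcup Y_i$. For small $\epsilon$ its density is at most $C/\epsilon^2$, with $C$ independent of the cutoffs, because the terms containing $d\zeta_i$ are of lower order. By the formula for Minkowski content [13, 3.2.39], it contributes at most $CR^2\mathcal H^{n-2}(Z)+o(1)$. This is less than $\delta$ once the $Y_i$ are large enough.

It remains to impose the constraint. We have $a=A-\hat A\to-\omega_\psi$ and $j\to0$ in $L^1$. Add to $a$ the harmonic form $k=-\Pi a$, which tends to $h$. The energy changes by

$$2\langle j,k\rangle+\|\phi k\|^2\longrightarrow\|h\|^2 .$$

A diagonal sequence with $\delta\to0$ thus satisfies $\Omega\rightharpoonup2\pi\Gamma$, $\Pi j\to h$ and $\limsup E_\epsilon\le\mathbf M_\sigma(\Gamma)+\|h\|^2$.

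Together with (11), applied to almost minimizers, this proves (8) and shows that the minimum is attained. Shifting the background by a harmonic form $k$ changes $V_\epsilon^{1/2}$ by at most $\|k\|$. The backgrounds on $L$ form a compact torus modulo gauge, so the convergence is uniform. This completes Result I.

If the background is left free, the same two bounds give $\Gamma$-convergence of $E_\epsilon$ to $\mathbf M_\sigma$. At $\lambda=1$ this is Theorem 1.2 of [4].

### The Chern–Simons case

Result I also holds for the Chern–Simons Lagrangian in $2+1$ dimensions. Gauss' law replaces $\epsilon^2|F|^2$ in (1) by $\epsilon^2|F|^2/|\phi|^2$ [14], and $V_\epsilon$ and $\sigma$ are defined with this energy.

We can no longer assume $|\phi|\le1$, so in the lower bound we form $j,\Omega,\psi$ from $\phi/\max(1,|\phi|)$. The bounds (3) and $|j|^2\le e$ survive, since the curvature enters $\Omega$ only where $|\phi|<1$. The extension proving (12) uses the original field, on an annulus where $\frac12\le|\phi|\le2$ and the two energies are comparable. For $n=2$ the upper bound uses only the planar pairs. Uniformity follows as before, because the potential bounds $\|\phi\|$.

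## Vacua without Vortices

We return to the Maxwell case and take $L$ trivial, with background a harmonic form $h$. In the unitary gauge the constrained field equations are

$$\epsilon^2d^*dw+\rho^2w=J,\qquad \Delta\rho+|w|^2\rho+\frac{\lambda}{2\epsilon^2}(\rho^2-1)\rho=0,\qquad \Pi w=h . \tag{14}$$

The harmonic form $J$ is the Lagrange multiplier.

Call $h$ *dominant* if $\mathbf M_\sigma(\partial S)+\|h+2\pi\Pi S\|^2>\|h\|^2$ unless both $\partial S$ and $\Pi S$ vanish.

**Result II.** *For every harmonic $h$ there is $\delta>0$ such that the following hold for all sufficiently small $\epsilon$.*

*(a) Equations (14) have a solution with $w=h+O(\epsilon^2)$ and $\rho^2=1-2\epsilon^2|h|^2/\lambda+O(\epsilon^4)$ in $C^3$. Its energy is*

$$E^h=\|h\|^2-\frac{\epsilon^2}{\lambda}\int|h|^4+O(\epsilon^4). \tag{15}$$

*(b) If $\Pi A=h$, $|\phi|\le2$ and $\tilde E:=E_\epsilon(A-w,\phi/\rho)\le\delta$, then*

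$$E_\epsilon(A,\phi)\ge E^h+\tfrac12\tilde E . \tag{16}$$

*(c) If $h$ is dominant, this solution is the unique minimizer of (2) up to gauge. If $V(h)<\|h\|^2$, it is not a minimizer.*

The competitors in (16) may contain vortices, and the resulting energy barrier does not shrink with $\epsilon$. Part (c) decides every $h$ except those for which (9) has a tie.

To obtain (a), put $\rho=1+\epsilon^2\xi$ and $w=h+\epsilon^2c$, with $\Pi c=0$. Equations (14) become

$$\xi=(\lambda+\epsilon^2\Delta)^{-1}(-|h|^2+\epsilon^2N_1),\qquad c=(1+\epsilon^2d^*d)^{-1}(1-\Pi)(-2\xi h+\epsilon^2N_2).$$

Here $N_1,N_2$ are polynomials in $\xi,c,h,\epsilon^2$ without derivatives. The Sobolev space $H^s$ with $s>n/2+3$ is an algebra, and both inverses are bounded on it uniformly in $\epsilon$. Substituting the first equation in the term $-2\xi h$ gives a contraction of a fixed ball for small $\epsilon$. Its fixed point depends smoothly on $h$ and satisfies $\xi=-|h|^2/\lambda+O(\epsilon^2)$. Inserting this in (1) and using $\langle h,c\rangle=0$ gives (15).

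For (b) we use the splitting of Lassoued and Mironescu [15]. Write $\phi=\rho u$ and $A=w+b$, so that $|u|\le3$ and $\Pi b=0$. Let $j,\omega,\Omega,\psi$ now refer to the pair $(b,u)$ over the zero background. Test the scalar equation in (14) with $\rho(|u|^2-1)$ and the vector equation with $j$. This gives the identity

$$E_\epsilon(A,\phi)-E^h=\int\Big(\rho^2|du+ibu|^2+\epsilon^2|db|^2+\frac{\lambda\rho^4}{4\epsilon^2}(1-|u|^2)^2\Big)+2\langle J,\Pi j\rangle-2\epsilon^2\langle dw,\Omega\rangle . \tag{17}$$

The integral is $(1+O(\epsilon^2))\tilde E$, and the last term is $O(\epsilon^2)\tilde E$ by (3). The difficulty is the size of $t=\|\Pi j\|$, for which the direct bound is only $3\tilde E^{1/2}$. We claim that for small $\tilde E$

$$t\le C(\epsilon+\tilde E^\gamma)\,\tilde E,\qquad \gamma=\frac{p-1}{2p}. \tag{18}$$

By (4), $\|\omega\|_{L^p}\le C(t+\tilde E)$. Then (3) gives $\|d\psi\|_{L^1}\le C\tilde E^{1/2}$. Let $z$ be the mean of $\psi$. Poincaré's inequality and $|\psi|\le1$ give $\|\psi-z\|_{L^{p/(p-1)}}\le C\tilde E^\gamma$. Since $|\psi|=1$ outside a set of volume $C\epsilon^2\tilde E$, we also have $|z|\ge\frac12$.

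For $t>0$ put $\alpha=\Pi j/t$. This form is harmonic, so $\int d\psi\cdot\alpha=0$, and (3) yields $|\int\psi\,\omega\cdot\alpha|\le C\epsilon\tilde E$. As $\int\omega\cdot\alpha=t$,

$$\frac t2\le\Big|\int\psi\,\omega\cdot\alpha\Big|+\Big|\int(\psi-z)\,\omega\cdot\alpha\Big|\le C\epsilon\tilde E+C\tilde E^\gamma(t+\tilde E).$$

Absorbing the term in $t$ proves (18). Together with (17) this proves (b).

For (c), let $h$ be dominant. Take any sequence $\epsilon\to0$ and fields with $\Pi A=h$, $|\phi|\le1$ and $E_\epsilon(A,\phi)\le E^h$. By (11) and dominance, the current $j$ of $(A,\phi)$ satisfies $\Pi j\to h$. Hence

$$E_\epsilon(A-h,\phi)=E_\epsilon(A,\phi)-2\langle h,j\rangle+\|\phi h\|^2\longrightarrow0,$$

and (a) then gives $\tilde E\to0$. So for small $\epsilon$ inequality (16) applies to all such fields and forces $\tilde E=0$. This says that they are gauge transforms of $(w,\rho)$. A field with $|\phi|>1$ somewhere has strictly more energy than its truncation, so uniqueness follows. The last assertion of (c) follows from Result I and (15).

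Every sufficiently small $h$ is dominant. Indeed, suppose $S$ gives a value at most $\|h\|^2$ in (9). Then $\mathbf M(\partial S)\le C\|h\|^2$, and the isoperimetric inequality provides $S'$ with $\partial S'=\partial S$ and $\mathbf M(S')\le C\,\mathbf M(\partial S)$. The lattice vector $2\pi\Pi(S-S')$ is $O(\|h\|)$, so it vanishes. Expanding the square gives $\mathbf M_\sigma(\partial S)\le C\|h\|\,\mathbf M(\partial S)$. By (5), $\partial S=0$, and then $\Pi S=0$.

The constraints in (2) cannot be weakened. Since $J=\Pi(\rho^2w)=h+O(\epsilon^2)$, the multipliers span all harmonic forms. The first variation of the energy is $2\langle J,\delta A\rangle$, so any variation under which all these vacua are stationary satisfies $\Pi\,\delta A=0$.

## Masses of the Excitations

We now hold $J$ fixed as an external current and let every field fluctuate, including the holonomy. The Lagrangian is

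$$\|D_t\phi\|^2+\epsilon^2\|\dot A-dA_0\|^2-E_\epsilon+2\langle J,A\rangle . \tag{19}$$

A background current mixes the Higgs and vector modes, an effect known in superconductors [16]. Let $m_1^2\le m_2^2\le\dots$ be the squared frequencies about the vacuum of Result II. For $\lambda\ne1$ define, on functions and on 1-forms respectively,

$$H_S=\Delta+\frac{2(3-\lambda)}{\lambda-1}|h|^2,\qquad H_V=\Delta-\frac2\lambda|h|^2-\frac4{\lambda-1}\,h\otimes h . \tag{20}$$

We denote their ordered eigenvalues by $\nu_k$.

**Result III.** *For $h\neq0$ and each fixed $k$,*

$$m_k^2=\begin{cases}\lambda\epsilon^{-2}+\nu_k(H_S)+O(\epsilon),&\lambda<1,\\[2pt] \epsilon^{-2}-2\epsilon^{-1}\max|h|+O(\epsilon^{-1/2}),&\lambda=1,\\[2pt] \epsilon^{-2}+\nu_k(H_V)+O(\epsilon),&\lambda>1.\end{cases} \tag{21}$$

*For $\lambda\ne1$, every eigenvector of $H_S$ or $H_V$ with eigenvalue $\nu$ also gives a solution of the mode equation up to an error $O(\epsilon)$, with squared frequency $\lambda\epsilon^{-2}+\nu$ or $\epsilon^{-2}+\nu$ respectively.*

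In the unitary gauge put $\phi=\rho+\eta$ and $A=w+b/\epsilon$. Decompose $b=\beta+\epsilon\,df$, where $f$ is determined by $\rho^2f=\epsilon\,d^*\beta$. Gauss' law then reads $A_0=\dot f$. The quadratic Lagrangian is $K(\dot\eta,\dot b)-Q(\eta,b)$, with

$$K=\|\eta\|^2+\|\beta\|^2+\|\rho f\|^2,$$

$$Q=\frac{\lambda\|\eta\|^2+\|\beta\|^2+\|\rho f\|^2}{\epsilon^2}+\mathcal D+\int(U\eta^2+W|b|^2)+\frac4\epsilon\langle\eta\rho w,b\rangle, \tag{22}$$

$$\mathcal D=\|d\eta\|^2+\|d\beta\|^2+\|\rho^{-1}d^*\beta\|^2+\|df\|^2 .$$

Here $U=-2|h|^2+O(\epsilon^2)$ and $W=-2|h|^2/\lambda+O(\epsilon^2)$. We have used $\|b\|^2=\|\beta\|^2+2\|\rho f\|^2+\epsilon^2\|df\|^2$. Since $\mathcal D+K$ controls the $H^1$ norms of $\eta,\beta,f$, the spectrum is discrete and is given by the min-max principle for $Q/K$.

The mode equation is $\mathcal T(\eta,b)=m^2(\eta,b)$. The operator $\mathcal T$ is the $L^2$ operator of $Q$, followed by $1+\epsilon^2d\rho^{-2}d^*$ on the vector component. On fields bounded in $C^2$,

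$$\mathcal T\binom\eta b=\binom{(\lambda\epsilon^{-2}+\Delta-2|h|^2)\eta+2\epsilon^{-1}h\cdot b}{(\epsilon^{-2}+\Delta-2|h|^2/\lambda)b+2\epsilon^{-1}\eta h}+O(\epsilon).$$

If $\eta$ is an eigenfunction of $H_S$, take $b=2\epsilon\eta h/(\lambda-1)$. If $b$ is an eigenform of $H_V$, take $\eta=-2\epsilon\,h\cdot b/(\lambda-1)$. Substitution gives the approximate modes asserted above. Using the first $k$ modes of the lighter field as trial vectors gives the upper bounds in (21) for $\lambda\ne1$.

For the lower bounds, put $Q'=Q-\min(1,\lambda)K/\epsilon^2$. Let $X^2$ be the heavy part of $K$, namely $\|\eta\|^2$ if $\lambda>1$ and $\|\beta\|^2+\|\rho f\|^2$ if $\lambda<1$. Young's inequality in (22) gives

$$Q'\ge\tfrac12\big(\mathcal D+|\lambda-1|X^2/\epsilon^2\big)-CK .$$

Consider a vector with $K=1$ in the span of the first $k$ exact modes. The upper bound gives $Q'\le C$. Hence $\mathcal D\le C$, while $X$, $\|f\|$ and $\|b-\beta\|$ are $O(\epsilon)$. Integration by parts shows that $\langle\eta\rho w,df\rangle=O(\epsilon)$. Therefore

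$$Q'\ge\|d\eta\|^2+\|d\beta\|^2+\|d^*\beta\|^2-2\int|h|^2\Big(\eta^2+\frac{|\beta|^2}\lambda\Big)+\frac{|\lambda-1|}{\epsilon^2}X^2+\frac4\epsilon\langle\eta h,\beta\rangle-C\epsilon .$$

Completing the square in the heavy field leaves $\langle\beta,H_V\beta\rangle-C\epsilon$ if $\lambda>1$, and $\langle\eta,H_S\eta\rangle-C\epsilon$ if $\lambda<1$. The light component has squared norm $1+O(\epsilon^2)$, so these components span a space of dimension $k$. The min-max principle gives (21).

At $\lambda=1$, (22) gives directly $Q'\ge-(2\max|h|/\epsilon+C)K$. For the opposite bound take $k$ disjoint bumps $\eta$ of width $\epsilon^{1/4}$, within distance $C\epsilon^{1/4}$ of a maximum of $|h|$, and set $\beta=-\eta h/|h|$. Then $\mathcal D\le C\epsilon^{-1/2}K$, and $|h|\ge\max|h|-C\epsilon^{1/2}$ on their supports. This completes Result III.

For small $\epsilon$, a non-zero background always lowers the gap below its usual value $\min(1,\lambda)/\epsilon^2$. To see this, test $H_S$ with a constant when $\lambda<1$, and $H_V$ with $h$ when $\lambda>1$.

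The equality of the vector mass with its standard value, found in [2], holds here only at leading order. The Higgs potential term in (20) is positive precisely for $1<\lambda<3$. These differences arise because the modulus of the vacuum is now free to adjust and the mixing term is retained.

## Dual Formulation at Fixed Flux

Each of these vacua has a topologically massive description, without integrating over the backgrounds. We use the standard duality that retains the modulus of the scalar [17]. On $\mathbb R\times M$, with signature $(+,-,\dots,-)$, let $B$ be an $(n-1)$-form and let $\mathcal U$ be the potential in (1). Consider

$$\mathcal L^*=\partial_\mu\rho\,\partial^\mu\rho-\mathcal U(\rho)-\frac{\epsilon^2}2F_{\mu\nu}F^{\mu\nu}-\frac{H_\mu H^\mu}{\rho^2}+2({*dB})^\mu A_\mu,\qquad H=J+{*dB}. \tag{23}$$

The last term is the $BF$ coupling. Put $w=H/\rho^2$. Variation of $B$, $A$ and $\rho$ gives

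$$dw=F,\qquad \epsilon^2\nabla_\mu F^{\mu\nu}+\rho^2w^\nu=J^\nu,\qquad 2\Box\rho+\mathcal U'(\rho)=2\rho\,w_\mu w^\mu .$$

These are the full equations of (19) in the unitary gauge. Conversely, any solution of those equations with $\rho>0$ solves (23), with $A=w$ and $B=\pm\epsilon^2{*F}$, the sign being fixed by the orientation conventions.

For the static vacuum, (14) shows that $H$ and $J$ have the same flux through every closed hypersurface of $M$. The first variation of the energy identifies this flux:

$$J=\tfrac12\nabla_hE^h=h-\frac{2\epsilon^2}\lambda\,\Pi(|h|^2h)+O(\epsilon^4).$$

The flux of the topologically massive model is thus the variable conjugate to the flat connection.

## Conclusions

Fixing the holonomy, through $b_1$ constraints that cannot be weakened, is enough to implement the Higgs mechanism over a non-trivial flat connection. No restriction on the scalar field is needed. The limiting ground state energy is given by (8) for all backgrounds, dimensions and couplings, including flat connections on non-trivial bundles.

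On the trivial bundle, a locally stable vacuum without vortices exists over every background once the manifold is large enough. Apart from ties, the geometric problem (9) decides whether it is the ground state. Its excitations are governed by (20) and (21), and it solves a $BF$ model with the conjugate flux.

The threshold on $\epsilon$ in Results II and III has not been made explicit. For the Chern–Simons Lagrangian we have established only Result I. The corresponding mass formulas, the quantum corrections to $V$, and the non-Abelian case remain to be studied.

## References

[1] E. Cremmer and J. Scherk, Nucl. Phys. B72 (1974) 117; S. Deser, R. Jackiw and S. Templeton, Ann. Phys. 140 (1982) 372.

[2] A. De Castro and A. Restuccia, *Topologically massive models from Higgs mechanism*, hep-th/9706060.

[3] A. Pigati and D. Stern, Invent. Math. 223 (2021) 1027.

[4] D. Parise, A. Pigati and D. Stern, Comm. Pure Appl. Math. 77 (2024) 670, arXiv:2103.14615.

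[5] Y. Li and G. Orriols, *Abelian Higgs vortices near a minimal surface with multiplicity*, arXiv:2612.13682. This paper also uses $d\Omega=0$ to obtain bounded variation estimates along the vortex.

[6] G. Canevari, F. L. Dipasquale and G. Orlandi, arXiv:2206.03327.

[7] D. Stern, arXiv:1704.00712; R. Ignat and R. L. Jerrard, arXiv:1910.02921; M. Badran, arXiv:2411.14186.

[8] A. Jaffe and C. Taubes, *Vortices and Monopoles*, Birkhäuser, 1980.

[9] R. L. Jerrard and H. M. Soner, Indiana Univ. Math. J. 51 (2002) 645; G. Alberti, S. Baldo and G. Orlandi, J. Eur. Math. Soc. 5 (2003) 275.

[10] J. Dávila and R. Ignat, C. R. Math. Acad. Sci. Paris 337 (2003) 159.

[11] I. Fonseca and S. Müller, SIAM J. Math. Anal. 23 (1992) 1081.

[12] A. Chambolle, L. Ferrari and B. Merlet, arXiv:1806.05046.

[13] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[14] J. Hong, Y. Kim and P. Y. Pac, Phys. Rev. Lett. 64 (1990) 2230; R. Jackiw and E. J. Weinberg, Phys. Rev. Lett. 64 (1990) 2234.

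[15] L. Lassoued and P. Mironescu, J. Anal. Math. 77 (1999) 1.

[16] A. Moor, A. F. Volkov and K. B. Efetov, Phys. Rev. Lett. 118 (2017) 047001.

[17] K. Lee, Phys. Rev. D48 (1993) 2493.
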